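# Sharp comparison theorems for mean-values of multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$, $r$ be multiplicative, with $|f|\le r$ and $r(p)\le A$. Suppose that $r(p)$ has logarithmic average at least $b$ over the intervals $]w,x]$ with $w\ge x^\varepsilon$. We evaluate the ratio of the mean-values of $f$ and $r$ with remainder $O(\varepsilon^\lambda+\Delta)$, where $\lambda=\min\{1,\,b-(A/\pi)\sin(\pi b/A)\}$ and $\Delta$ is a weighted distance between $r(p)$ and $f(p)/p^{i\tau}$ over the primes exceeding $x^\varepsilon$. The estimate needs no further hypothesis on $f$, is uniform for $|\tau|\le x^\varepsilon$, and is best possible for all $A\ge b>0$. It sharpens and extends a theorem of Tenenbaum. We also characterise the majorants for which the qualitative comparison theorem holds.

**Keywords:** multiplicative functions, comparison theorems, Wirsing's theorem, Lipschitz estimates.

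**2020 Mathematics Subject Classification:** 11N37, 11N56, 11N64.

## 1. Introduction

For an arithmetic function $f$ and $\tau\in\mathbb R$, write
$$M(x;f):=\sum_{n\le x}f(n),\qquad Z(x;f):=\sum_{p\le x}\frac{f(p)}p,\qquad f_\tau(n):=\frac{f(n)}{n^{i\tau}}.$$
Let $\mathcal M(A,B)$ be the class of multiplicative functions $h$ such that
$$\max_p|h(p)|\le A,\qquad \sum_{p,\ \nu\ge2}\frac{|h(p^\nu)|\log p^\nu}{p^\nu}\le B.$$
Throughout, $r\in\mathcal M(A,B)$ is non-negative and $f$ is multiplicative with $|f|\le r$. We define $R=R(x)$ by
$$M(x;f)=M(x;r)\Big\{\frac{x^{i\tau}\,\Pi(x;f_\tau)}{1+i\tau}+R\Big\},\qquad \Pi(x;f):=\prod_p\frac{\sum_{p^\nu\le x}f(p^\nu)/p^\nu}{\sum_{p^\nu\le x}r(p^\nu)/p^\nu}.\tag{1.1}$$
Trivially $|\Pi|\le1$ and $|R|\le2$.

The comparison theorems going back to Wirsing [20] and Halász [7] give $R=o(1)$ when $r(p)$ has a positive logarithmic mean-value and
$$\sum_p\frac{r(p)-\Re f_\tau(p)}p<\infty.\tag{1.2}$$
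The hypothesis on $r$ was relaxed by Elliott [2] and by Indlekofer and Kaya [9]. Effective versions are due to Mangerel [11] and Tenenbaum [18], [19]. For $A\ge b>0$, put
$$\vartheta:=\frac{\pi b}A,\qquad \kappa:=b-\frac A\pi\sin\vartheta,\qquad \lambda:=\min(1,\kappa).$$
Set $\mathfrak w:=1$ if $f_\tau$ is real and $\mathfrak w:=\frac12$ otherwise. The main theorem of [19] reads as follows, its parameters $2A$, $4\mathfrak b$ being renamed $A$, $b$.

**Theorem 1.1 ([19]).** *Let $0<b<2$, $A\ge b$, $x\ge e^4$, $1/\sqrt{\log x}<\varepsilon\le\frac12$, $\mathfrak h:=4/b-1$ and $0<\delta_1\le\kappa/12$. Suppose that*
$$\sum_{v<p\le v^{1+\sqrt\varepsilon}}\frac{r(p)\log p}p\ge b\sqrt\varepsilon\log v\qquad\big(e^{1/\sqrt\varepsilon}\le v\le x^{1/(1+\sqrt\varepsilon)}\big),\tag{1.3}$$
$$\sum_{x^\varepsilon<p\le v}\frac{\{r(p)-\Re f_\tau(p)\}^{\mathfrak h}\log p}p\ll\varepsilon^{\delta_1\mathfrak h}\log v\qquad(x^\varepsilon<v\le x),\tag{1.4}$$
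*and that, with a certain explicit constant $c_0$,*
$$\sum_{p\le x}\frac{r(p)-\Re f_\tau(p)}p\le c_0\log\frac1\varepsilon,\qquad\sum_{x^\varepsilon<p\le x}\frac{r(p)-\Re f_\tau(p)}p\ll\varepsilon^{\delta_1}.\tag{1.5}$$
*Then $R\ll_\tau\varepsilon^{\mathfrak w\delta_1}$. The last condition may be omitted if $r(p)\ge b$ for $x^\varepsilon\le p\le x$.*

In §2 we bound $R$ for every $f$, uniformly in $\tau$, for all $\varepsilon\ge(\log2)/\log x$, under a hypothesis much weaker than (1.3). In the setting of Theorem 1.1, conditions (1.5) become superfluous and the largest available exponent rises from $\mathfrak w\kappa/12$ to $\lambda$. For instance, when $A=1$, $b=\frac12$ and $f$ is complex, it rises from $0.0075\ldots$ to $0.1816\ldots$ In §3 we prove that the new remainder is optimal. In §4 we show that a density hypothesis of our type is necessary even for a qualitative result. Section 5 contains an application.

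## 2. A sharp comparison theorem of Wirsing type

Let $2\le y\le x$ and $\varepsilon:=(\log y)/\log x$. Our only hypothesis is
$$\sum_{w<p\le x}\frac{r(p)}p\ge b\log\Big(\frac{\log x}{\log w}\Big)-c\qquad(y\le w\le x).\tag{2.1}$$
This is the condition of Elliott and Kish [3], restricted to intervals ending at $x$. With $u_p:=(\log p)/\log x$, put
$$\Sigma:=\sum_{y<p\le x}\frac{|r(p)-f_\tau(p)|}p,\qquad\Delta:=\sum_{y<p\le x/y}\frac{|r(p)-f_\tau(p)|}p\cdot\frac{u_p^\lambda}{(1-u_p)^{\max(1-b,0)}}.$$

**Theorem 2.1.** *Let $A\ge b>0$, $B>0$, $c\ge0$, and assume (2.1). For every multiplicative $f$ with $|f|\le r$ and every $\tau\in[-y,y]$, formula (1.1) holds with*
$$R\ll\varepsilon^\lambda+\Delta,\tag{2.2}$$
*and also with*
$$R\ll e^\Sigma\Big\{\varepsilon^\lambda+\frac{|\Pi(x;f_\tau)|}{1+|\tau|}\,\Delta\Big\}.\tag{2.3}$$
*The implied constants depend only on $A,B,b,c$.*

**Corollary 2.2.** *Suppose in addition that (1.4) holds for some $\delta_1>0$ and some fixed $\mathfrak h\ge1$ with $\mathfrak h>1/b$. Then*
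$$R\ll\varepsilon^{\min(\mathfrak w\delta_1,\lambda)},\qquad R\ll_{\delta_1}\varepsilon^\lambda+\varepsilon^{\mathfrak w\delta_1}\frac{|\Pi(x;f_\tau)|}{1+|\tau|}.$$

*Remarks.* (i) Corollary 2.2 contains Theorem 1.1. Indeed, under (1.3) each interval $]v,v^{1+\sqrt\varepsilon}]$ contributes at least $b\sqrt\varepsilon/(1+\sqrt\varepsilon)$ to $\sum r(p)/p$. Since $\sqrt\varepsilon\log(1/\varepsilon)<1$, we get (2.1) with $c=2b$.

(ii) The second bound of the corollary gives an asymptotic formula as soon as the main term is large compared with $\varepsilon^\lambda$, however small $\delta_1$ may be.

(iii) In [19], $\mathfrak w=1$ is taken when $f$, rather than $f_\tau$, is real. If $f$ is real and $\tau\ne0$, then $r(p)-\Re f_\tau(p)\ge\frac14r(p)\{1-\cos(2\tau\log p)\}$. By Lemma 2.4 below, (1.4) then forces $\varepsilon^{\delta_1}\gg_\tau1$, so our convention loses nothing.

In the rest of this section (2.1) is assumed, and we put
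$$L:=\log x,\qquad N:=e^{Z(x;r)}/L.$$
Note that $\lambda\le b$, and that (2.1) gives
$$e^{Z(w;r)}\ll e^{Z(x;r)}\Big(\frac{\log w}L\Big)^b\qquad(y\le w\le x).\tag{2.4}$$
We use the classical bound ([8], [17; th. III.3.5])
$$M(v;|h|)\ll\frac{v\,e^{Z(v;|h|)}}{\log2v}\qquad\big(v\ge1,\ h\in\mathcal M(A,O(1))\big).\tag{2.5}$$
A multiplicative function $s$ is *exponentially multiplicative* if $s(p^\nu)=s(p)^\nu/\nu!$. In that case $s(n)\log n=\sum_{p\mid n}s(p)s(n/p)\log p$.

We need four lemmas.

**Lemma 2.3.** *If $\varepsilon$ is small enough in terms of $A,b,c$, then $M(x;r)\asymp xN$.*

*Proof.* The upper bound is (2.5). For the lower bound we use the following special case of a theorem of Matomäki and Shao [14; th. 1.1], which refines [5]. If $k$ is fixed, $X$ is large, and $\mathcal P$ is a set of primes in $]X^{1/k},X]$ with $\sum_{p\in\mathcal P}1/p\ge2$, then $\gg_kX/\log X$ integers up to $X$ have all their prime factors in $\mathcal P$.

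Take $\mathcal P:=\{x^{1/k}<p\le\sqrt x:\ r(p)\ge b/2\}$. For $\varepsilon\le1/k$, (2.1) gives $A\sum_{p\in\mathcal P}1/p\ge\frac12b\log k-O(1)$. Fix $k\ge8A$ so that the right-hand side exceeds $2A$. Since $x\ge2^{1/\varepsilon}$ is large, the quoted result applies for $\sqrt x\le X\le x$. Only $O(X/x^{1/k})$ of the integers counted are not squarefree, and the others satisfy $r(n)\ge\min(1,b/2)^k$. Letting $m$ run over the squarefree integers with no prime factor above $x^{1/k}$, we obtain
$$M(x;r)\gg\frac xL\sum_{m\le\sqrt x}\frac{r(m)}m\ge\frac xL\sum_m\frac{r(m)}m\Big(1-\frac{2\log m}L\Big).$$
The last sum is at least
$$\prod_{p\le x^{1/k}}\Big(1+\frac{r(p)}p\Big)\Big\{1-\frac{2A}L\sum_{p\le x^{1/k}}\frac{\log p}p\Big\}\gg e^{Z(x;r)}.\qquad\square$$

The next lemma accounts for the constant $\kappa$, which already occurs in [18].

**Lemma 2.4.** *Let $b<A$. There is a constant $b_1>\kappa$ with the following property. If $y\le w\le v\le x$, and either $w=v$ or $\log w\ge\max\{1/|t|,\log(|t|+2)\}$, then*
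$$\sum_{w<p\le v}\frac{r(p)\{1-\cos(t\log p)\}}p+\sum_{v<p\le x}\frac{r(p)}p\ge\kappa X+b_1Y-O(1),\tag{2.6}$$
*where $X:=\log(\log v/\log w)$ and $Y:=\log(L/\log v)$.*

*Proof.* Let $\varphi(\theta):=\max(\cos\theta-\cos\vartheta,0)$. Its mean is $\overline\varphi=(\sin\vartheta-\vartheta\cos\vartheta)/\pi$, and its $k$-th Fourier coefficient is $O(1/k^2)$. Recall that
$$\sum_{p\le v}p^{-1-it}=\log\zeta\Big(1+\frac1{\log v}+it\Big)+O(1),\qquad\frac{\zeta'}\zeta(1+\alpha+it)\ll\frac1{|t|}+\log(|t|+2)\quad(\alpha>0).$$
Hence $\sum_{w<p\le v}p^{-1-ikt}\ll\log(|k|+1)$ for all integers $k\ne0$, and so
$$\sum_{w<p\le v}\frac{\varphi(t\log p)}p=\overline\varphi X+O(1).$$
Let $S_1$, $S_2$ be the sums of $r(p)/p$ over $]w,v]$ and $]v,x]$. Since $r(p)(1-\cos\theta)\ge r(p)(1-\cos\vartheta)-A\varphi(\theta)$, the left-hand side of (2.6) is at least
$$(1-\cos\vartheta)(S_1+S_2)+S_2\cos\vartheta-A\overline\varphi X-O(1)\ge\kappa X+bY+(S_2-bY)\cos\vartheta-O(1),$$
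by (2.1). As $-c\le S_2-bY\le(A-b)Y+O(1)$, we may take $b_1:=b+(A-b)\min(0,\cos\vartheta)$. Finally,
$$b_1-\kappa=(A/\pi)\{\sin\vartheta+(\pi-\vartheta)\min(0,\cos\vartheta)\}>0.\qquad\square$$

For an arithmetic function $h$, put
$$T_\tau(v;h):=\frac1v\sum_{n\le v}h(n)\Big(\frac nv\Big)^{i\tau},\qquad\widehat h:=\sum_{n\ge1}\frac{h(n)}n.$$
In the next two lemmas, $y\le z\le x$ and $|\tau|\le\sqrt z$. The function $s$ is exponentially multiplicative, with $|s(p)|\le r(p)$ for $z<p\le x$ and $s(p)=0$ for all other primes. We set
$$\sigma:=\sum_{z<p\le x}\frac{|r(p)-s(p)|}p,\qquad P:=e^{Z(x;r)-Z(z;r)}.$$

Lemma 2.5 is a Lipschitz estimate in the line of [1], [6] and [4; th. 1.5]; versions sensitive to the size of $|f(p)|$ appear in [12], [13], [15]. We use Halász's method in Montgomery's form [16]. The new features are the exact exponent relative to the majorant and the absence of any logarithmic loss.

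**Lemma 2.5.** *If $d\ge1$ and $\ell:=\log(dz)\le L/2$, then*
$$T_\tau(x/d;s)-\frac{T_0(x;s)}{1+i\tau}\ll\frac{e^\sigma P}L\Big(\frac\ell L\Big)^\lambda.$$

*Proof.* The left-hand side is $G(L)$, where
$$G(u):=\sum_n\frac{s(n)}nK(u-\log n),\qquad K(u):=\mathbf 1_{u\ge\log d}\,e^{-(1+i\tau)(u-\log d)}-\mathbf 1_{u\ge0}\frac{e^{-u}}{1+i\tau}.$$
We have $\int|K(u)|\,du\le2$ and $\int|uK(u)|\,du\ll\ell$. By (2.5) and (2.4),
$$M(v;|s|)\ll\frac{vP}{\log2v}\quad(v\ge1),\qquad\sum_{n\le e^U}\frac{|s(n)|}n\ll P\Big(\frac UL\Big)^b\quad(\ell\le U\le L).\tag{2.7}$$
Write $uG(u)=G_1(u)+G_2(u)$, with
$$G_1(u):=\sum_p\frac{s(p)\log p}pG(u-\log p),\qquad G_2(u):=\sum_n\frac{s(n)}n(u-\log n)K(u-\log n).$$

*Step 1: reduction to an integral.* By (2.7) and partial summation,
$$G_2(L)\ll\ell\sum_{v\in\{x/d,\,x\}}\frac1v\sum_{n\le v}|s(n)|\log\frac{ev}n\ll\frac{\ell P}L.$$
To treat $G_1(L)$, put $I_p:=[\log p,\log p+p^{-1/2}]$, so that
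$$|G(L-\log p)|\le\sqrt p\int_{I_p}|G(L-v)|\,dv+\int_{I_p}|dG(L-v)|.$$
By the Brun–Titchmarsh theorem, a given $v$ lies in $I_p$ for $O(e^{v/2}/v)$ primes $p$, all of size $\asymp e^v$. Therefore
$$G_1(L)\ll\int_0^L|G(u)|\,du+\int_{v\ge\log z}e^{-v/2}\,|dG(L-v)|.$$
The variation of $u\mapsto T_\tau(e^u;s)$ on $[u_0,u_0+1]$ is
$$\ll(1+|\tau|)e^{-u_0}M(e^{u_0+1};|s|)\ll\sqrt z\,P/\max(1,u_0),$$
and the same bound holds for $T_0$. Since $\ell\le L/2$, the variation of $G(L-v)$ on $j\le v-\log z\le j+1$ is thus $\ll\sqrt z\,P(j+1)/L$. Summing over $j\ge0$ shows that the last integral is $\ll P/L$. Consequently $L\,G(L)\ll\int_0^L|G|+\ell P/L$, and it suffices to prove
$$\int_0^L|G(u)|\,du\ll e^\sigma P(\ell/L)^\lambda.\tag{2.8}$$

*Step 2: the case $b<A$.* By (2.7), the range $u\le\ell$ contributes $\ll P(\ell/L)^b$. Let $\ell\le U\le L$. Again by (2.7),
$$\frac1U\int_0^U|G_2(u)|\,du\ll P\,\frac\ell U\Big(\frac UL\Big)^b.\tag{2.9}$$
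At $\xi=1/U+it$, the Laplace transform of $G_1$ is $\mathcal D(\xi)\mathcal S(\xi)\mathcal K(\xi)$, where
$$\mathcal D(\xi):=\sum_p\frac{s(p)\log p}{p^{1+\xi}},\qquad\mathcal S(\xi):=\exp\sum_p\frac{s(p)}{p^{1+\xi}},$$
$$\mathcal K(\xi):=\frac1{1+i\tau+\xi}\Big\{d^{-\xi}-1+\frac{i\tau\xi}{(1+i\tau)(1+\xi)}\Big\}\ll\frac{\min(1,\ell|\xi|)}{1+|t+\tau|}.$$
Put $V:=\min\big(U,\max\{\ell,1/|t|,\log(|t|+2)\}\big)$. Lemma 2.4 with $w=e^V$, $v=e^U$ gives
$$\mathcal S(\xi)\ll e^\sigma\exp\sum_{z<p\le e^U}\frac{r(p)\cos(t\log p)}p\ll e^\sigma P\Big(\frac VU\Big)^\kappa\Big(\frac UL\Big)^{b_1}.$$
Now $\min(U,1/|t|)\ll1/|\xi|$ and $\log(|\tau|+2)\ll\ell$, so that
$$V\min(1,\ell|\xi|)\ll\ell\log(|t+\tau|+2).$$
As $\lambda=\min(1,\kappa)$, it follows that
$$\mathcal S(\xi)\mathcal K(\xi)\ll H\,\frac{\log(|t+\tau|+2)}{1+|t+\tau|},\qquad H:=e^\sigma P\Big(\frac\ell U\Big)^\lambda\Big(\frac UL\Big)^{b_1}.$$
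By Montgomery's majorant principle ([16], [17; ch. III.4]), the integral of $|\mathcal D(\xi)|^2$ over any $t$-interval of length $1$ is
$$\ll\int_{-1}^1\Big|\frac{\zeta'}\zeta(1+\xi)\Big|^2dt\ll U.$$
The Cauchy–Schwarz inequality and Plancherel's formula now yield
$$\frac1U\int_0^U|G_1(u)|\,du\ll\Big(\frac1U\int_{\mathbb R}|\mathcal D\mathcal S\mathcal K|^2\,dt\Big)^{1/2}\ll H.$$
Since $b_1\le b$, this and (2.9) give $\int_{U/2}^U|G|\ll H$. We sum over $U=L/2^j\ge\ell$ and use $b_1>\lambda$ to get (2.8).

*Step 3: the case $b=A$.* If $A>1$, a slight increase of $A$ keeps $\lambda=1$, and Step 2 applies. Let then $A\le1$, so that $\lambda=A$. By (2.1),
$$P\asymp(L/\log z)^A,\qquad\sum_{z<p\le x}\frac{|s(p)-A|}p\le\sigma+O(1).$$
If $A<1$, let $s_0$ be exponentially multiplicative with $s_0(p)=A\mathbf 1_{p>z}$. If $A=1$, let $s_0$ be the indicator of the integers free of prime factors $\le z$. Then $s=s_0*h$ with $\sum_{m\le x}|h(m)|/m\ll e^\sigma$. Let $G_0$ be defined as $G$, with $s_0$ in place of $s$. Then (2.8) follows from
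$$\int_0^\infty|G_0(u)|\,du\ll(\ell/\log z)^A.\tag{2.10}$$
The range $u\le8\ell$ is acceptable, because $\sum_{n\le e^U}s_0(n)/n\ll(U/\log z)^A$ for $U\ge\ell$.

Suppose $A<1$. The decomposition $G_1+G_2$ takes the form
$$uG_0(u)=\sum_n\frac{s_0(n)}nK_1(u-\log n),\qquad K_1(u):=uK(u)+A\sum_{p>z}\frac{\log p}pK(u-\log p).$$
The last sum is bounded. For $u\ge2\ell$ it is $O(1/u^2)$, since the main terms cancel when we insert
$$\sum_{p\le v}p^{i\tau}\log p=\frac{v^{1+i\tau}}{1+i\tau}+O\Big(\frac v{(\log v)^2}\Big)\qquad(v\ge2,\ |\tau|\le v),$$
a standard consequence of the Vinogradov–Korobov zero-free region. Thus $\int|K_1|\ll\ell$, whence $\int_{U/2}^U|G_0|\ll(\ell/U)(U/\log z)^A$ for $U\ge\ell$. Dyadic summation gives (2.10).

Suppose $A=1$. Let $v\ge z^4$, $Q:=v^{1/4}$ and $\pi_z:=\prod_{p\le z}(1-1/p)$. The fundamental lemma of the sieve [10; ch. 6] provides weights $|\mu^\pm(m)|\le1$, supported on $m\le Q$, with
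$$\mu^-*\mathbf 1\le s_0\le\mu^+*\mathbf 1,\qquad\sum_m\frac{\mu^\pm(m)}m=\pi_z\{1+O(Q^{-1/\log z})\}.$$
Since $\sum_{n\le w}n^{i\tau}=w^{1+i\tau}/(1+i\tau)+O((1+|\tau|)\log2w)$, we get
$$T_\tau(v;s_0)=\frac{\pi_z}{1+i\tau}+O\big(\pi_zv^{-1/(4\log z)}+v^{-1/2}\big).$$
Hence $G_0(u)\ll\pi_ze^{-u/(8\log z)}+e^{-u/4}$ for $u\ge8\ell$, and (2.10) follows. $\square$

**Lemma 2.6.** *Let $z\le x^{1/8}$, $1\le d\le z$ and $\eta:=(\log z)/L$. If $a\in\mathcal M(A,O(1))$ and $|a(p)|\le r(p)\mathbf 1_{p\le z}$, then*
$$T_\tau(x/d;a*s)=\frac{\widehat a\,T_0(x;s)}{1+i\tau}+O(e^\sigma N\eta^\lambda).$$

*Proof.* Writing $\log m=\sum_{p^\nu\|m}\log p^\nu$, we see that
$$\sum_m\frac{|a(m)|}m\Big(1+\frac{\log m}{\log z}\Big)\ll e^{Z(z;r)},\qquad\text{whence}\qquad\sum_{m>x^{1/4}}\frac{|a(m)|}m\ll\eta\,e^{Z(z;r)}.\tag{2.11}$$
We start from
$$T_\tau(x/d;a*s)=\sum_{m\le x/d}\frac{a(m)}mT_\tau\Big(\frac x{dm};s\Big).$$
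For $m\le x^{1/4}$ we apply Lemma 2.5, noting that $\{\log(dmz)/L\}^\lambda\le\eta^\lambda(2+\log m/\log z)$. By (2.11), the total error is $\ll e^\sigma N\eta^\lambda$. Completing the sum in the main term costs $O(N\eta)$.

For the remaining $m$, observe that $|T_\tau(v;s)|=1/v$ if $1\le v\le z$. If $z<v\le x$, then (2.5) and (2.4) give
$$T_\tau(v;s)\ll\frac PL\Big(\frac{\log v}L\Big)^{b-1}\le\frac PL\,\eta^{\lambda-1}.$$
By (2.11), (2.5) and (2.4), the terms with $m>x^{1/4}$ therefore contribute
$$\ll(d/x)M(x/d;|a|)+N\eta^\lambda\ll N\eta^b+N\eta^\lambda.\qquad\square$$

*Proof of Theorem 2.1.* As $|R|\le2$, we may assume that $\varepsilon$ is small. Replacing $y$ by $y^2$ doubles $\varepsilon$ and increases neither $\Delta$ nor $\Sigma$, so we may assume $|\tau|\le\sqrt y$. We may also suppose that $f(p^\nu)=r(p^\nu)=0$ for $p^\nu>x$.

Put $g:=f_\tau$ and $\Pi:=\Pi(x;g)=\widehat g/\widehat r$. By Lemma 2.3,
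$$|R|\asymp\frac1N\Big|T_\tau(x;g)-\frac{\Pi\,T_0(x;r)}{1+i\tau}\Big|.\tag{2.12}$$
Let $g^\sharp$ be exponentially multiplicative with $g^\sharp(p)=g(p)\mathbf 1_{p>y}$, and define $g^\flat$ by $g=g^\flat*g^\sharp$. Define $r^\sharp$, $r^\flat$ likewise. The convolution inverse of $g^\sharp$ is exponentially multiplicative with prime values $-g^\sharp(p)$. Hence $g^\flat$, and similarly $r^\flat$, satisfies the hypotheses made on $a$ in Lemma 2.6 with $z=y$. Moreover
$$E\,\widehat{g^\flat}=\Pi\,\widehat{r^\flat},\qquad E:=\exp\sum_{y<p\le x}\frac{g(p)-r(p)}p,\qquad e^{-\Sigma}\le|E|\le1.$$
Lemma 2.6 applied to $r=r^\flat*r^\sharp$ thus gives
$$E\,\widehat{g^\flat}\,T_0(x;r^\sharp)=\Pi\,T_0(x;r)+O(N\varepsilon^\lambda).\tag{2.13}$$

We claim that, for any $a$ as in Lemma 2.6 with $z=y$,
$$T_\tau(x;a*g^\sharp)=E\,T_\tau(x;a*r^\sharp)+O\big(N\{\varepsilon^\lambda+\Delta\}\big).\tag{2.14}$$
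To prove this we pass from $r^\sharp$ to $g^\sharp$ one prime at a time, as in Lindeberg's replacement method. We proceed in increasing order, so that the function at hand always agrees with $r$ at the larger primes.

For $y<p\le x$ and $0\le\theta\le1$, let $s_{p,\theta}$ be exponentially multiplicative, with value $g^\sharp(q)$ at primes $q<p$, value $r(p)+\theta\{g(p)-r(p)\}$ at $p$, and value $r^\sharp(q)$ at primes $q>p$. Put $h:=a*s_{p,\theta}$ and
$$\Phi_p(\theta):=T_\tau(x;h)\exp\sum_{y<q\le x}\frac{g(q)-s_{p,\theta}(q)}q.$$
The sum $\sum_p\{\Phi_p(1)-\Phi_p(0)\}$ telescopes to $T_\tau(x;a*g^\sharp)-E\,T_\tau(x;a*r^\sharp)$. The exponential factor has modulus at most $1$, and
$$\partial_\theta s_{p,\theta}(n)=\{g(p)-r(p)\}\mathbf 1_{p\mid n}\,s_{p,\theta}(n/p).$$
Therefore
$$|\Phi_p'(\theta)|\le\frac{|g(p)-r(p)|}p\,\big|T_\tau(x/p;h)-T_\tau(x;h)\big|.$$
All the functions $h$ are majorised by $\tilde r:=|a|*r^\sharp\in\mathcal M(A,O(1))$, and $\tilde r\le r$ on primes. We distinguish three ranges.

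If $p\le x^{1/8}$, write $h=a'*s$, where $s$ is the restriction of $r^\sharp$ to the integers free of prime factors $\le p$. Lemma 2.6, with $z=p$, $\sigma=0$ and $d\in\{1,p\}$, shows that the last difference is $\ll Nu_p^\lambda$.

If $x^{1/8}<p\le x/y$, the difference is $\ll N\{1+(1-u_p)^{b-1}\}$, by (2.5) and (2.4). These two ranges contribute $O(N\Delta)$.

Finally, the primes in $]x/y,x]$ contribute
$$\ll\frac1x\sum_{x/y<p\le x}M(x/p;\tilde r)+N\varepsilon\ll\frac1L\sum_{m\le y}\frac{\tilde r(m)}m+N\varepsilon\ll N\varepsilon^\lambda.$$
This proves (2.14).

Take $a=g^\flat$ in (2.14), evaluate $T_\tau(x;g^\flat*r^\sharp)$ by Lemma 2.6, and insert (2.13). In view of (2.12), we obtain (2.2).

For (2.3) we argue in the opposite order. Lemma 2.6 with $s=g^\sharp$ gives
$$T_\tau(x;g)=\frac{\widehat{g^\flat}\,T_0(x;g^\sharp)}{1+i\tau}+O(e^\Sigma N\varepsilon^\lambda).$$
The function $r^\sharp$ also satisfies (2.1). We apply (2.14) with $r^\sharp$ in place of $r$, with $\tau=0$, and with $a$ the unit of convolution, to get
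$$T_0(x;g^\sharp)=E\,T_0(x;r^\sharp)+O\big(Ne^{-Z(y;r)}\{\varepsilon^\lambda+\Delta\}\big).$$
Since $\widehat{g^\flat}=\Pi\,\widehat{r^\flat}/E\ll|\Pi|e^{\Sigma+Z(y;r)}$, the bound (2.3) follows from (2.13) and (2.12). $\square$

*Proof of Corollary 2.2.* Put $\delta:=\mathfrak w\delta_1$ and $k:=\mathfrak h/\mathfrak w$. From $|f|\le r$ we get $|r(p)-f_\tau(p)|^{1/\mathfrak w}\ll r(p)-\Re f_\tau(p)$. Hence (1.4) yields
$$\sum_{\max(y,\sqrt v)<p\le v}\frac{|r(p)-f_\tau(p)|^k}p\ll\varepsilon^{\delta k}\qquad(y<v\le x).$$
Apply Hölder's inequality and sum over $v=x^{1/2^j}$. This gives $\Sigma\ll\varepsilon^\delta\log(2/\varepsilon)\ll_{\delta_1}1$. It also bounds $\Delta$ by $O(\varepsilon^\delta)$, except for the primes $p>\sqrt x$ when $b<1$. In that case the conjugate exponent $k'$ satisfies $(1-b)k'<1$, so that
$$\sum_{\sqrt x<p\le x/2}\frac{(1-u_p)^{-(1-b)k'}}p\ll1,$$
and Hölder's inequality applies again. Thus $\Delta\ll\varepsilon^\delta$, and Theorem 2.1 concludes the proof. $\square$

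## 3. Optimality of the remainder

Under hypothesis (2.1), the term $\varepsilon^\lambda$ has the right order of magnitude throughout the range of the parameters. The main construction extends an example of Granville, Harper and Soundararajan [4], which corresponds to $b=A/2$.

**Theorem 3.1.** *Let $A\ge b>0$. There are constants $c$, $C$, depending only on $A$ and $b$, with the following property. For all $y\ge2$ and $0<\eta\le1/C$, there exist $x$ with $\eta/C\le\varepsilon\le C\eta$ and multiplicative functions $0\le f\le r$, supported on squarefree integers, such that:*

(i) *$r(p)\le A$, and (2.1) holds for $2\le w\le x$;*

(ii) *$f(p)=r(p)$ unless $\sqrt y<p\le y$;*

(iii) *for $\tau=0$, we have $\Delta=\Sigma=0$ and $|R|\ge\varepsilon^\lambda/C$.*

*Proof.* Let $t:=\vartheta/\log y$. Put $r(p):=A$ if $\cos(t\log p)\ge\cos\vartheta$, and $r(p):=0$ otherwise. In particular $r(p)=A$ for $p\le y$. Put $f(p):=0$ for $\sqrt y<p\le y$, and $f(p):=r(p)$ otherwise. For $x\ge y$,
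$$\Pi(x;f)=\Pi:=\prod_{\sqrt y<p\le y}(1+A/p)^{-1}.$$
Set $\mathcal E(x):=M(x;f)-\Pi M(x;r)$.

If $\varphi$ is $2\pi$-periodic and of bounded variation, with mean $\overline\varphi$, then the prime number theorem and partial summation give, for $y\le w\le v$,
$$\sum_{w<p\le v}\frac{\varphi(t\log p)}p=\int_{t\log w}^{t\log v}\frac{\varphi(u)}u\,du+O(1)=\overline\varphi\log\Big(\frac{\log v}{\log w}\Big)+O(1).\tag{3.1}$$
The means corresponding to $r(p)$ and to $r(p)\cos(t\log p)$ are $b$ and $b-\kappa$. This proves (i) and, by (2.5),
$$M(y^u;r)\ll y^u(\log y)^{A-1}u^{b-1}\qquad(u\ge1).\tag{3.2}$$

Assume first that $b>\lambda$. Put $\alpha:=\eta/\log y$. Take $\xi:=\alpha+it$ if $\kappa\le1$, and $\xi:=\alpha$ if $\kappa>1$. We have
$$(1+\xi)\int_1^\infty\frac{\mathcal E(x)}{x^{2+\xi}}\,dx=F\,(1-J),$$
where
$$F:=\prod_p\Big(1+\frac{f(p)}{p^{1+\xi}}\Big),\qquad J:=\prod_{\sqrt y<p\le y}\frac{1+A/p^{1+\xi}}{1+A/p}.$$

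If $\kappa\le1$, then $\vartheta<\pi$. The non-zero numbers $f(p)/p^{1+\xi}$ have argument in $[-\vartheta,\vartheta]$, so the factors of $F$ are bounded away from $0$. By (3.1), $|F|\asymp(\log y)^A\eta^{\kappa-b}$. In $J$ we have $\vartheta/2\le t\log p\le\vartheta$, so each factor has modulus at most $1-c_1/p$ for a constant $c_1>0$. Hence $|1-J|\gg1$.

If $\kappa>1$, we find similarly that $F\asymp(\log y)^A\eta^{-b}$ and $1-J\gg\eta$.

In both cases $|F(1-J)|\gg(\log y)^A\eta^{\lambda-b}$. The range $x\le y$ contributes only $O((\log y)^A)$ to the integral. So, for small $\eta$, (3.2) gives
$$\int_1^\infty|R(y^u)|\,u^{b-1}e^{-\eta u}\,du\gg\eta^{\lambda-b}.$$
By Theorem 2.1, $R(y^u)\ll u^{-\lambda}$. As $b>\lambda$, the lower bound persists when the integral is restricted to $1/C_1\le\eta u\le C_1$, for a large constant $C_1$. Thus $|R(y^u)|\gg\eta^\lambda$ for some $u$ in this range.

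It remains to treat the case $b=\lambda$, that is, $b=A\le1$. Take $x:=y^{1/\eta}$. Define $r'$, $f'$ from $r$, $f$ by replacing with $0$ the values at the primes of $]x/\sqrt y,x]$. This preserves (i), (ii) and $\Pi$. With obvious notation,
$$\mathcal E(x)-\mathcal E'(x)=A(1-\Pi)\sum_{x/\sqrt y<p\le x}M(x/p;r)\gg\frac x{\log x}\sum_{m\le y^{1/4}}\frac{r(m)}m\gg\varepsilon^AM(x;r).$$
Hence one of the two pairs satisfies (iii). $\square$

*Remark.* Neither factor of the weight in $\Delta$ can be improved. For large $y$, Theorem 2.1 applies to the above examples with $2$ in place of $y$, and then $\Delta\asymp(\log y/\log x)^\lambda\ll|R|$. Next, let $b<1$, $r(n)=\mu(n)^2b^{\omega(n)}$, and let $f$ be the restriction of $r$ to the integers with no prime factor above $x^{1-\eta}$. For fixed small $\eta$, $y=2$ and large $x$, we have $1-M(x;f)/M(x;r)\asymp\eta^b$ and $1-\Pi\asymp\eta$. Thus $|R|\asymp\eta^b\asymp\Delta$.

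## 4. Necessity of the density condition

Qualitative comparison theorems under lower density hypotheses are due to Elliott [2]. The point of the next statement is the converse implication (iii) ⇒ (i).

**Theorem 4.1.** *For non-negative $r\in\mathcal M(A,B)$, the following are equivalent:*

(i) $\displaystyle\liminf_{x\to\infty}\frac1{\log x}\sum_{p\le x}\frac{r(p)\log p}p>0$;

(ii) *there are $b>0$ and $c\ge0$ such that (2.1) holds whenever $2\le w\le x$;*

(iii) *$R(x)\to0$ for all $f$ and $\tau$ satisfying $|f|\le r$ and (1.2).*

*Proof.* If (i) holds, there is $k>1$ such that $\sum_{v^{1/k}<p\le v}r(p)/p\gg1$ for large $v$. Iteration gives (ii).

Assume (ii) and (1.2). For fixed $\varepsilon$, the Cauchy–Schwarz inequality shows that $\Sigma\to0$, and so $\Delta\to0$, as $x\to\infty$. By (2.2), $\limsup|R|\ll\varepsilon^\lambda$. Letting $\varepsilon\to0$ gives (iii).

Now assume (iii), and give each $n\le x$ the probability $r(n)/M(x;r)$. The choice $f(n)=r(n)n^{i\tau}$ shows that the expectation of $(n/x)^{i\tau}$ tends to $1/(1+i\tau)$ for every $\tau$. By Lévy's continuity theorem, $\log(x/n)$ converges in law. Hence
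$$\sum_{n\le x}r(n)\,\big|1+n^{i\pi/\log x}\big|=o\big(M(x;r)\big).\tag{4.1}$$

Suppose that (i) fails. Starting from $x_0:=2$ and $f^{(0)}:=r$, we define numbers $x_j$, $t_j:=\pi/\log x_j$, and multiplicative functions
$$f^{(j)}(p^\nu):=f^{(j-1)}(p^\nu)\,p^{i\nu t_j}\quad(p\le x_j),\qquad f^{(j)}(p^\nu):=r(p^\nu)\quad(p>x_j).$$
Since (i) fails and (iii) applies to $f^{(j-1)}$, we can choose $x_j$ so that $\log x_j\ge2^j\log x_{j-1}$ and
$$t_j\Big\{B+\sum_{p\le x_j}\frac{r(p)\log p}p\Big\}\le\frac1{2^{j+1}},\qquad\Big|\frac{M(x_j;f^{(j-1)})}{M(x_j;r)}-\Pi(x_j;f^{(j-1)})\Big|\le\frac1j.$$
Let $f:=\lim f^{(j)}$. If $h$ is $f$ or any of the $f^{(j)}$, then for all $x$
$$|\Pi(x;h)-1|\le\sum_{p,\ \nu\ge1}\frac{|h(p^\nu)-r(p^\nu)|}{p^\nu}\le\frac12.$$
In particular $f$ satisfies (1.2) with $\tau=0$. For $n\le x_j$ we have $f(n)=f^{(j-1)}(n)n^{it_j}\{1+O(2^{-j})\}$. Therefore, by (4.1),
$$M(x_j;f)/M(x_j;r)=-\Pi(x_j;f^{(j-1)})+o(1).$$
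The real part of this ratio is at most $-\frac12+o(1)$, whereas $\Re\,\Pi(x_j;f)\ge\frac12$. This contradicts (iii). $\square$

## 5. An application to sifted sums

For an integer $D\ge1$, let $r_D(n):=r(n)\mathbf 1_{(n,D)=1}$ and $W_r(D):=\prod_{p\mid D}\sum_{\nu\ge0}r(p^\nu)/p^\nu$.

**Theorem 5.1.** *Assume (2.1). If $D$ has at most $y$ distinct prime factors, none exceeding $x$, then*
$$M(x;r_D)=M(x;r)\Big\{\frac1{W_r(D)}+O(\varepsilon^\lambda)\Big\}.$$

*Remark.* Under the hypothesis of [19; th. 4.1], whose parameter $\mathfrak b$ is our $b$, one may take $\log y=(\log x)^{1/4}$. The remainder $(\log x)^{-\kappa/24}$ obtained there then becomes $(\log x)^{-3\kappa/4}$. If (2.1) holds down to $w=2$, as in [2], the remainder is $\ll\{\log(2+\omega(D))/\log x\}^\lambda$.

*Proof.* Apply (2.2) with $f=r_D$ and $\tau=0$. For $y<p\le x/y$ we have
$$\frac{u_p^\lambda}{1-u_p}\le2\varepsilon^\lambda\Big(\frac{\log p}{\log y}\Big)^2\ll\frac{\varepsilon^\lambda p}y.$$
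Hence $\Delta\ll\varepsilon^\lambda\omega(D)/y\le\varepsilon^\lambda$. Finally,
$$\Big|\Pi(x;r_D)-\frac1{W_r(D)}\Big|\le\sum_{p^\nu>x,\ \nu\ge2}\frac{r(p^\nu)}{p^\nu}\le\frac B{\log x}\ll\varepsilon.\qquad\square$$
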